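\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tO}{\widetilde O}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\V}{V}

\begin{document}

\title{\textbf{On the rate of convergence in Kesten's Cauchy limit theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
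\maketitle

\begin{abstract}
Kesten proved that the discrepancy of the first $N$ points of a random orbit of a random circle rotation, taken relative to a fixed interval and divided by $\log N$, converges in law to a Cauchy distribution. We determine the rate of this convergence. For every interval, the Kolmogorov distance to the limit is asymptotic to $\log\log N/(4\pi\log N)$. More precisely, we give a two-term expansion of the distribution function, whose second term is explicit and does not depend on the interval. With a suitable normalization, the same two terms appear for the sawtooth function and for every non-zero centered step function, and no Diophantine condition on the discontinuities is needed. We also show that no choice of centering and scaling constants improves the rate or the constant $1/(4\pi)$.

\medskip
\noindent{\it Keywords:} Kesten's theorem, circle rotations, discrepancy, Cauchy distribution, Kolmogorov distance.

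\smallskip
\noindent{\it 2020 AMS subject classification:} 60F05, 11K38, 11K60, 37E10.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and framework}

Let $\T=\R/\Z$ and let $f:\T\to\R$ have mean zero. The ergodic sums of $f$ over the rotation of angle $\alpha$ are
$$S_N=S_N(\alpha,x)=\sum_{k=0}^{N-1}f(x+k\alpha).$$
If $f=\one_{[0,\ell)}-\ell$, then $S_N$ is the discrepancy of the orbit of $x$ relative to an interval of length $\ell$. Throughout the paper $(\alpha,x)$ is uniformly distributed on $\T^2$, and $\cC(z)=\frac12+\frac1\pi\arctan z$ is the standard Cauchy distribution function. The basic limit theorem for these sums goes back to Kesten \cite{K1,K2}.

\begin{thm}[Kesten, 1960--1962]\label{thm:kesten}
Let $f=\one_{[0,\ell)}-\ell$ with $0<\ell<1$ and $\rho=1/(3\pi)$, or let $f(x)=\{x\}-\frac12$ and $\rho=1/(4\pi)$. Then $\P[S_N\le z\rho\log N]\to\cC(z)$ for every $z\in\R$.
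\end{thm}

Kesten expressed $\rho$ through integrals which seemed to depend on the arithmetic of $\ell$. The values above were computed by Borda \cite{B}. Dolgopyat and Fayad \cite{DF2} proved a version of Theorem \ref{thm:kesten} for random boxes in higher dimension, and their survey \cite{DF1} describes many related limit laws and questions. For a fixed angle the behaviour is different; see Conze and Le Borgne \cite{CL} for Gaussian approximation in that setting.

We know of no estimate in the literature for the speed of convergence in Theorem \ref{thm:kesten}. The closest quantitative results concern sums in which only $\alpha$ is random. Heinrich \cite{He} obtained the rate $O((\log K)^2/K)$ in the stable limit law for the sum of the first $K$ partial quotients, under the Gauss measure. Borda, Fr\"uhwirth and Hauke \cite{BFH} proved that $(\log N)^{-1}\sum_{k\le N}\cot(\pi k\alpha)/k$ is within $O((\log\log N/\log N)^{1/4})$ of the Cauchy law in Kolmogorov distance. Both results rest on the $\psi$-mixing of the partial quotients. In Kesten's theorem, however, the contribution of a convergent $p/q$ also depends on the three phases $qx$, $q\ell$ and $Nq\alpha$. The last one involves digits of $\alpha$ far beyond those which determine $p/q$, and these digits may in turn govern a later convergent.

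This paper finds the exact rate of convergence in Theorem \ref{thm:kesten}, together with its constant.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $f$ and $\rho$ be as in Theorem \ref{thm:kesten}. As $N\to\infty$, uniformly in $z\in\R$,
\begin{equation}\label{eq:main}
\P[S_N\le z\rho\log N]=\cC(z)-\frac{\sin(4\arctan z)}{4\pi}\,\frac{\log\log N}{\log N}+O\Big(\frac{\log\log\log N}{\log N}\Big),
\end{equation}
where the implied constant depends only on $f$. In particular,
$$\sup_{z\in\R}\big|\P[S_N\le z\rho\log N]-\cC(z)\big|\sim\frac1{4\pi}\,\frac{\log\log N}{\log N}.$$
\end{thm}

\begin{rmk}
For an interval, $S_N$ takes its values in $\Z-N\ell$. The remainder in \eqref{eq:main} therefore cannot be $o(1/\log N)$. We do not know whether the triple logarithm can be removed.
\end{rmk}

We deduce Theorem \ref{thm:main} from a result on functions of the form
\begin{equation}\label{eq:f}
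f(x)=\sum_{j=1}^{\nu}c_j\Big(\{x-\gamma_j\}-\frac12\Big),
\end{equation}
where $\nu\ge1$, the $c_j$ are non-zero reals and the $\gamma_j\in\T$ are distinct. This class contains all non-zero centered step functions. Put $\gamma=(\gamma_1,\dots,\gamma_\nu)$ and $B_2(y)=y^2-y+\frac16$. For $g\in\T^\nu$ define
$$G(g,y)=\frac12\sum_{j=1}^\nu c_jB_2(\{y-g_j\}),\qquad \kappa(g)=\pi\iint_{\T^2}|G(g,y)-G(g,y')|\,dy\,dy'.$$
With $\varphi$ denoting Euler's function, let
$$\sigma(y)=\sum_{1\le q\le y}\frac{\varphi(q)}{q^2}\,\kappa(q\gamma).$$

\begin{thm}\label{thm:general}
Let $f$ be given by \eqref{eq:f}. Then $\sigma(y)\sim\rho\log y$ for some $\rho>0$ and, uniformly in $z\in\R$,
$$\P[S_N\le z\,\sigma(N)]=\cC(z)-\frac{\sin(4\arctan z)}{4\pi}\,\frac{\log\log N}{\log N}+o\Big(\frac{\log\log N}{\log N}\Big).$$
If $\sigma(y)=\rho\log y+O(1)$, the remainder is $O(\log\log\log N/\log N)$.
\end{thm}

The second term is not caused by a poor normalization: the distance from the law of $S_N$ to the whole family of Cauchy laws is also asymptotic to $\log\log N/(4\pi\log N)$ (Proposition \ref{prop:optimal}).

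Here is an outline of the proof. Write $L=\log N$. As in \cite{K1,DF2}, we isolate the harmonics attached to good rational approximations of $\alpha$. What is left has size about $\sqrt L$, so discarding it would cost about $L^{-1/2}$. Conditionally on $\alpha$, however, it acts as a centered perturbation, and its effect on the law turns out to be of second order. This reduces $\E[e^{itS_N}]$ to the expectation of a product over the good approximations. For small $t>0$, the factors that matter are those with $q^2|\alpha-p/q|$ of order $t$, and two corrections to their Poisson statistics appear. First, only denominators up to $Nt$ contribute, which shortens the range of $\log q$ by $\log(1/t)$. Second, each such approximation is followed by a stretch of length $\log(1/t)$, on the scale of $\log q$, in which no other can occur. Together they give
$$\log\E[e^{itS_N}]\approx-\rho t\big(L-\log(1/t)\big)-\rho^2t^2L\log(1/t),$$
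and \eqref{eq:main} follows by Fourier inversion. The phases $Nq\alpha$ are controlled by an exponential sum estimate. Our repeated expansions over neighbouring factors are in the spirit of Tikhomirov's method \cite{Ti}.

Section \ref{sec:not} fixes the notation and recalls the classical inequalities that we use. Section \ref{sec:bounds} contains correlation bounds in $\alpha$ and in $x$. Section \ref{sec:reduction} reduces the characteristic function to the expectation of a product. This expectation is computed in Section \ref{sec:product}, where Theorems \ref{thm:general} and \ref{thm:main} are proved. Section \ref{sec:optimal} shows that the rate cannot be improved by renormalizing.

\section{Definitions and notations}\label{sec:not}

We fix $f$ as in \eqref{eq:f} and take $N$ large. Implied constants, and the small constants $c>0$, may depend on $f$. We set
$$L=\log N,\qquad n=\lfloor L\rfloor,\qquad H=L^5,\qquad t_1=(\log L)^2/L.$$
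The symbol $\tO(X)$ means $O(X(\log L)^{O(1)})$. We write $e(y)=e^{2\pi iy}$, $\|y\|$ for the distance from $y$ to $\Z$, $\mu$ for the M\"obius function, and $\V(F)$ for the total variation of a function $F$ on $\T$. With $J(g)=-\sum_jc_je(-g_j)$ we have
\begin{equation}\label{eq:fourier}
\hat f(k)=\frac{J(k\gamma)}{2\pi ik}\quad(k\ne0),\qquad G(g,y)=\sum_{d\neq0}\frac{J(dg)}{(2\pi id)^2}\,e(dy).
\end{equation}

A \emph{fraction} is a reduced rational $v=p/q$ modulo $1$. The \emph{level} of $v$, and of $q$, is $\lfloor\log q\rfloor$. We put $\beta_v=q^2(\alpha-v)$, the difference being taken in $[-\frac12,\frac12)$. We say that $v$ is \emph{active} at $\alpha$ if its level is less than $n$ and
$$\beta_v\in\cB:=\{\beta:\ 1/H\le|\beta|<1/4\}.$$
Sums and products over levels run over subsets of $\{0,\dots,n-1\}$. An integer $k\neq0$ is \emph{matched} with an active fraction $v=p/q$ if $q\mid k$ and $|k(\alpha-v)|<\frac12$. In that case $kp/q$ is the integer nearest to $k\alpha$, so $k$ is matched with at most one fraction.

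An irrational $\alpha$ is \emph{good} if $q\|q\alpha\|\ge1/H$ for $1\le q\le N^3$. The set $\cG$ of good angles satisfies $\P[\alpha\notin\cG]\ll L^{-4}$. By Dirichlet's theorem, if $\alpha$ is good and $1\le y\le N^3$, there is a reduced $p/q$ with
\begin{equation}\label{eq:dirichlet}
y/H\le q\le y,\qquad|q\alpha-p|\le1/y .
\end{equation}

We use four classical results.
\begin{enumerate}
\item[(a)] \emph{Denjoy--Koksma inequality} (see \cite{DF1}). If $p/q$ is reduced and $|\alpha-p/q|\le q^{-2}$, then $|\sum_{k<q}F(x+k\alpha)-q\int F|\le2\V(F)$.
\item[(b)] \emph{Littlewood--Paley and Hausdorff--Young inequalities} \cite[Ch.~XII and XV]{Z}. If $\int F=0$, then $\|F\|_4^2\ll\sum_K\big(\sum_{K\le|k|<2K}|\hat F(k)|^{4/3}\big)^{3/2}$, where $K=1,2,4,\dots$
\item[(c)] \emph{Van der Corput's third derivative test} \cite[Theorem 5.11]{T}. If $\phi$ is real and smooth and $|\phi'''|\asymp\lambda$ on an interval of length at most $X$, with $X\ge1$, then the sum of $e(\phi(a))$ over the integers of this interval is $O(X\lambda^{1/6}+X^{1/2}\lambda^{-1/6})$.
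\item[(d)] \emph{Esseen's inequality} \cite[Ch.~V]{P}. Let $F_1$ be a distribution function and let $F_2$ be differentiable and of bounded variation, with the same limits at $\pm\infty$. If $\chi_1,\chi_2$ are their Fourier--Stieltjes transforms, then for $T>0$,
$$\sup|F_1-F_2|\ll\int_0^T|\chi_1(u)-\chi_2(u)|\frac{du}u+\frac{\sup|F_2'|}T.$$
\end{enumerate}

We also need two elementary facts. If a function $F$ on $\T$ has supremum norm and Lipschitz constant $O(\eps)$, then by Parseval's identity
\begin{equation}\label{eq:wiener}
\sum_d|\hat F(d)|\ll\eps,\qquad\sum_{|d|>D}|\hat F(d)|\ll\eps D^{-1/2}.
\end{equation}
If $|z_i|\le1$ and $I_1\subset I_2\subset I$, then
\begin{equation}\label{eq:expand}
\prod_{I}z_j=\prod_{I\setminus I_1}z_j+\sum_{i\in I_1}(z_i-1)\prod_{I\setminus I_2}z_j+O\Big(\sum_{i<j\text{ in }I_2}|z_i-1||z_j-1|\Big).
\end{equation}

\section{Correlation bounds}\label{sec:bounds}

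\subsection{Preliminaries}

For each integer $s\ge0$, let $a_s$ be the sum of $\varphi(q)q^{-2}\kappa(q\gamma)$ over the $q$ of level $s$.

\begin{lma}\label{lem:scale}
The sequence $a_s$ converges to some $\rho>0$, so that $\sigma(y)\sim\rho\log y$. Moreover, there is $c_0>0$ such that, with $\cQ=\{q:|J(q\gamma)|\ge c_0\}$, the sum of $\varphi(q)q^{-2}$ over the $q\in\cQ$ of level $s$ is $\gg1$ for all large $s$.
\end{lma}

\begin{proof}
For real $\lambda$,
$$\sum_{e^s\le q<e^{s+1}}\frac{\varphi(q)}{q^2}e(\lambda q)=\sum_{d\ge1}\frac{\mu(d)}{d^2}\sum_{e^s/d\le m<e^{s+1}/d}\frac{e(\lambda dm)}m .$$
The inner sum is bounded and tends to $\one_{\lambda d\in\Z}$, so the left side converges. Since $\kappa$ is a uniform limit of trigonometric polynomials, $a_s$ converges too.

The average of the bounded sequence $|J(q\gamma)|^2$ over level $s$ tends to $\sum c_j^2>0$. For small $c_0$, a proportion $\gg1$ of each large level therefore lies in $\cQ$. The second claim follows from the Cauchy--Schwarz inequality and $\sum_{q\le y}q/\varphi(q)\ll y$. Finally $\kappa(g)\ge\pi\int|G(g,y)|dy\gg|J(g)|$, whence $\rho>0$.
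\end{proof}

\begin{lma}\label{lem:repulsion}
If $v\ne v'$ are active at $\alpha$ and $q\le q'$, then $q'\ge3q/(4|\beta_v|)$. In particular, each level has at most one active fraction, and $|\alpha-v'|\le|\alpha-v|/9$.

Let $h\ge0$ be even and non-increasing on $[0,\infty)$, and put $|h|_1=\int_{-1/4}^{1/4}h$. Let $h_s(\alpha)=h(\beta_v)$ if there is an active fraction $v$ of level $s$, and $h_s(\alpha)=0$ otherwise. For $s_1<\dots<s_k$ and every arc $U$ with $|U|\ge e^{-2s_1}$,
\begin{equation}\label{eq:quasi}
\int_Uh_{s_1}\cdots h_{s_k}\,d\alpha\ll_k|U|\,|h|_1^k.
\end{equation}
For every fraction $v=p/q$ of level $r<s$,
\begin{equation}\label{eq:hardcore}
\int_{\{v\text{ active}\}}h(\beta_v)h_s\,d\alpha\ll\frac{|h|_1}{q^2}\int_{-1/4}^{1/4}h\big(\max(|\beta|,e^{r-s}/4)\big)\,d\beta .
\end{equation}
\end{lma}

\begin{proof}
We have $1/(qq')\le|\beta_v|/q^2+1/(4q'^2)$, which gives $q'\ge3q/(4|\beta_v|)>3q$ and the first assertions.

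Let $U_v(\eta)$ be the arc $\{|\beta_v|\le\eta\}$, for $\eta\le\frac14$. Fractions of level $s$ are $e^{-2s-2}$-separated. Hence, if $|U|\gg e^{-2s}$, the arcs $U_{v'}(\eta')$ of level $s$ which meet $U$ have total length $O(\eta'|U|)$. Suppose that $v$ has level $r<s$, and that $v$ and a fraction of level $s$ are both active at some point of $U_v(\eta)$. At this point $\eta\ge|\beta_v|\ge e^{r-s}/4$. Thus $|U_v(\eta)|\gg e^{-2s}$, and the previous bound applies to $U=U_v(\eta)$. Iteration gives
$$\int_U\prod_{j\le k}\one\{\text{an active $v$ of level $s_j$ has }|\beta_v|\le\eta_j\}\,d\alpha\ll_k|U|\eta_1\cdots\eta_k .$$
We obtain \eqref{eq:quasi} by writing $h$ as a mixture of indicators of symmetric intervals. The same argument gives \eqref{eq:hardcore}, because $|\beta_v|\ge e^{r-s}/4$ on the support of the integrand.
\end{proof}

Given $0<t\le1$, put $\eps_s=t/|\beta_v|$ if there is an active fraction $v$ of level $s$, and $\eps_s=0$ otherwise. Then $\eps_s\le H$. For distinct levels, \eqref{eq:quasi} gives
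\begin{equation}\label{eq:moments}
\E\prod_{j\le k}\eps_{s_j}\ll_k(t\log L)^k,\qquad\E\prod_{j\le k}\min(1,\eps_{s_j}^2)\ll_kt^k .
\end{equation}

The next lemma is our substitute for $\psi$-mixing. It allows an arbitrary dependence on the denominator. The count of pairs of fractions by M\"obius inversion is a standard device; compare \cite{BZ}. We write $\osc_\Delta\Psi(\alpha)$ for the oscillation of $\Psi$ on $[\alpha-2\Delta,\alpha+2\Delta]$, and note that $\E\osc_\Delta\Psi\ll\Delta\V(\Psi)$.

\begin{lma}\label{lem:cov}
Let $w(\alpha)=\sum_{v}h_q(\beta_v)$, where $v=p/q$ runs over the fractions of level $s$, and where each $h_q$ is supported in $[-\frac14,\frac14]$ with $\int|h_q|\ll1$. Let $M\ge1$ and $\Delta=Me^{-2s}$. For every $\Psi$ of bounded variation,
\begin{equation}\label{eq:cov}
\E[\Psi w]-\E\Psi\,\E w\ll\|\Psi\|_2\Big(\frac{\log^3(2M)}M\Big)^{1/2}+\E\osc_\Delta\Psi .
\end{equation}
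In particular,
\begin{equation}\label{eq:mix}
\E[\Psi w]=\E\Psi\,\E w+O(L^{-10})\qquad\text{if }|\Psi|\ll1\text{ and }\V(\Psi)\ll e^{2s}L^{-50}.
\end{equation}
\end{lma}

\begin{proof}
Put $Q=e^s$ and $Aw(\alpha)=\Delta^{-1}\int_0^\Delta w(\alpha+y)dy$. By separation of the fractions, $A|w|\ll1$. Moving the average onto $\Psi$, we get
$$|\E[\Psi(w-Aw)]|\le\E[A|w|\cdot\osc_\Delta\Psi]\ll\E\osc_\Delta\Psi .$$
It remains to show that $\|Aw-\E w\|_2^2\ll M^{-1}\log^3(2M)$.

Let $b_q=q^{-2}\int h_q\ll Q^{-2}$. Replacing $w$ by the measure $\sum_vb_q\delta_v$ changes $Aw$ by $O(1/M)$ pointwise. After this replacement, the squared norm equals $\sum_{v,v'}b_q\overline{b_{q'}}\,(K(v-v')-1)$, where $K$ is the periodization of the tent $\Delta^{-1}(1-|y|/\Delta)_+$. Changing the value of the tent at $y=0$ to zero alters the sum by $\Delta^{-1}\sum_v|b_q|^2\ll1/M$.

Now remove the two coprimality conditions by M\"obius inversion, with $d\mid q$ and $d'\mid q'$. Let $g=\gcd(q/d,q'/d')$ and $l=qq'/(dd'g)$. The differences between multiples of $d/q$ and multiples of $d'/q'$ run $g$ times through the multiples of $1/l$ modulo $1$. They contribute
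$$g\Big(\sum_{j\neq0}\frac1\Delta\Big(1-\frac{|j|}{l\Delta}\Big)_+-l\Big)\ll g\min\Big(l,\frac1\Delta\Big)\ll\frac g\Delta\min\Big(\frac M{dd'g},1\Big).$$
Given $d,d',g$, there are $O(Q^2/(dd'g^2))$ pairs $(q,q')$. The total is thus
$$\ll\frac1M\sum_{d,d',g\ge1}\frac1{dd'g}\min\Big(\frac M{dd'g},1\Big)\ll\frac{\log^3(2M)}M .$$
This proves \eqref{eq:cov}. For \eqref{eq:mix}, take $M=L^{25}$.
\end{proof}

\subsection{Decoupling for a fixed angle}

In this subsection $\alpha$ is good and $0<t\le1$. If level $i$ has an active fraction $p/q$, let $F_i(x)=\phi_i(qx)$, where $\phi_i$ is any function on $\T$ such that
$$|\phi_i|\le1,\qquad|\phi_i-1|\ll\eps_i,\qquad\operatorname{Lip}(\phi_i)\ll\eps_i .$$
Otherwise let $F_i=1$. We put $F_I=\prod_{i\in I}F_i$, and we write $\langle\cdot\rangle_U$ for the average over an interval $U\subset\R$. For $0\le s\le L$, an integer $k\ne0$ is \emph{$(s,a)$-localized} if $|k|\le e^sL^a$ and $\|k\alpha\|\le e^{-s}L^a$.

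\begin{lma}\label{lem:decouple}
For all $a,b>0$ there is $C$ with the following property. If $k$ is $(s,a)$-localized and $|U|\ge e^{-s}L^C$, then
$$\langle e(kx)F_I\rangle_U\ll_{a,b}L^{-b}+\sum_{i<j}\eps_i\eps_j+\iota\sum_i\eps_i .$$
The sums run over the levels of $I$ within $C\log L$ of $s$. Here $\iota=1$ if $s\le C\log L$ or if $k$ is matched with a fraction whose level is in $I$, and $\iota=0$ otherwise.
\end{lma}

\begin{proof}
\textbf{Step 1: no level of $I$ is within $C\log L$ of $s$.} Let $\theta=\|k\alpha\|$. As $\alpha$ is good, $\theta\ge e^{-s}L^{-a}/H$. There is $m\ge1$ with
$$1/4\le m\theta\le1/2,\qquad\|m\alpha\|\ll H\theta .$$
Indeed, if $\theta\ge\frac14$, take $m=1$. Otherwise apply \eqref{eq:dirichlet} with $y=1/(4\theta)$, and take the least multiple of the resulting denominator which is at least $y$.

Translate $x$ by the representative of $m\alpha$ closest to $0$. This multiplies $e(kx)$ by a constant at distance at least $\sqrt2$ from $1$. It moves $U$ by a proportion $O(HL^{a-C})$ of its length. It changes $F_i$ by
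$$\ll H\|qm\alpha\|\le H\min(q\|m\alpha\|,m/q)\ll H^2L^ae^{-|i-s|}.$$
Hence $\langle e(kx)F_I\rangle_U\ll H^2L^{a-C}\le L^{-b}$ as soon as $C\ge a+b+10$.

\smallskip
\textbf{Step 2: the general case.} Let $I_1$ and $I_2$ consist of the levels of $I$ within $(a+b+10)\log L$ and $C\log L$ of $s$, respectively. Expand $F_I$ by \eqref{eq:expand}. Step 1 applies to the first term, and the error term is admissible.

For $i\in I_1$, expand $\phi_i-1$ in a Fourier series and truncate it at $|d|\le D=H^2L^{2b+2}$. By \eqref{eq:wiener}, the total error is $O(L^{-b})$. We are left with the averages $\langle e(k'x)F_{I\setminus I_2}\rangle_U$, where $k'=k+dq$, with coefficients of total mass $O(\eps_i)$. If $k'\ne0$, then $k'$ is $(s,a')$-localized for some $a'$ depending only on $a$ and $b$. For $C$ large, Step 1 bounds the average by $L^{-b-6}$. If $k'=0$ and $s>C\log L$, then $q\mid k$ and $|k(\alpha-p/q)|\le D/q<\frac12$, so $k$ is matched with $p/q$. Thus $k'=0$ implies $\iota=1$, and we bound that term by $O(\eps_i)$.
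\end{proof}

\begin{cor}\label{cor:factor}
There is a constant $C_1$ such that, if $i_0\in\R$, $I\subset[i_0,\infty)$ and $|U|\ge e^{-i_0}L^{C_1}$, then
$$\langle F_I\rangle_U=\prod_{i\in I}\int_\T F_i+O(L^{-4}+\cE_I),$$
where, all indices being in $I$,
$$\cE_I=\sum_{i<j<l\le i+C_1\log L}\eps_i\eps_j\eps_l+\sum_{i<j\le C_1\log L}\eps_i\eps_j .$$
\end{cor}

\begin{proof}
By telescoping, it suffices to bound the sum over $j\in I$ of $|\langle(F_j-\int F_j)F_{I\cap[0,j)}\rangle_U|$. Up to $O(1/H)$, the function $F_j-\int F_j$ is a combination of the $e(dqx)$ with $0<|d|\le H^4$, with coefficients of total mass $O(\eps_j)$. Each $dq$ is $(j,21)$-localized. If $j>20\log L$, it is matched with the fraction of level $j$, hence with no other. Apply Lemma \ref{lem:decouple} with $b=10$.
\end{proof}

By \eqref{eq:moments}, if $t\le t_1$ and $s_1,\dots,s_k$ are distinct levels outside $I$, with $k\in\{0,1,2\}$, then
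\begin{equation}\label{eq:E}
\E[\eps_{s_1}\cdots\eps_{s_k}\,\cE_I]=\tO(L^{-2-k}).
\end{equation}

\section{Equivalent formulation with a product over active fractions}\label{sec:reduction}

If level $s$ has an active fraction $v=p/q$, put
$$X_s(x)=\frac{G(q\gamma,qx+Nq\alpha)-G(q\gamma,qx)}{\beta_v},$$
and put $X_s=0$ otherwise. Define
$$Y=\sum_{s<n}X_s,\qquad R=S_N-Y,\qquad\psi_s=\int_\T e^{itX_s(x)}dx,\qquad\chi(t)=\E[e^{itS_N}].$$
This section is devoted to the following proposition.

\begin{prop}\label{prop:reduction}
For $0<t\le t_1$,
$$\chi(t)=\E\prod_{s<n}\psi_s+O(t^2Le^{-ctL})+\tO(L^{-3/2}).$$
\end{prop}

All norms in this section are taken in the variable $x$.

\subsection{The remainder}

\begin{lma}\label{lem:R}
Let $\alpha$ be good. Then $\|R\|_4\ll\sqrt L$. If $m\ge1$ and $m\|m\alpha\|\le H$, then $\|R(\cdot+m\alpha)-R\|_2^2\ll\log L$. Moreover, for $0<t\le t_1$,
\begin{equation}\label{eq:firstorder}
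\E[Re^{itY}\one_\cG]=\tO(L^{-1}).
\end{equation}
\end{lma}

\begin{proof}
We have $\hat R(0)=0$. For $k\ne0$, \eqref{eq:fourier} gives
$$\hat R(k)=\hat f(k)\big(e(Nk\alpha)-1\big)\Big(\frac1{e(k\alpha)-1}-\sum_{v\text{ active},\ q\mid k}\frac1{2\pi ik(\alpha-v)}\Big).$$
The fractions with which $k$ is not matched contribute $O(1)$ to the last sum, since $|\alpha-v|$ decreases geometrically along active fractions. A matched fraction cancels the pole of the first term. Therefore
\begin{equation}\label{eq:Rhat}
\hat R(k)\ll\frac1{|k|}\ \text{ if $k$ is matched},\qquad\hat R(k)\ll\frac{\min(N,\|k\alpha\|^{-1})}{|k|}\ \text{ for all }k\neq0.
\end{equation}

We claim that the number of unmatched $k\in[K,2K)$ with $k\|k\alpha\|\le\eta$ is $O(\eta+K/N)$. Such a $k$ and the integer nearest to $k\alpha$ form an integer point of the parallelogram $\{(k,l):|k|\le2K,\ |k\alpha-l|\le\eta/K\}$, whose area is $8\eta$. If the integer points of this parallelogram span $\R^2$, there are $O(\eta)$ of them by Pick's formula. Otherwise our points are multiples $d(q,p)$ of one primitive vector, with $k\|k\alpha\|=d^2|\beta_{p/q}|$, and $p/q$ is not active. As $\alpha$ is good, either $q\ge e^n$, in which case $d\ll K/N$, or $|\beta_{p/q}|\ge\frac14$, in which case $d\le d^2\le4\eta$. This proves the claim.

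Order the unmatched $k\in[K,2K)$ by increasing $k\|k\alpha\|$. By the claim and \eqref{eq:Rhat}, the $j$-th one satisfies
\begin{equation}\label{eq:jth}
\hat R(k)\ll\min(1/j,N/K).
\end{equation}
The $\ell^{4/3}$ norm of $\hat R$ on this dyadic block is thus $O(\min(1,N/K)^{1/4}+K^{-1/4})$, and fact (b) gives $\|R\|_4^2\ll L$.

For the translation bound, the matched frequencies contribute $O(1)$. For the others, use $\|km\alpha\|\le\min(|k|H/m,\,m\|k\alpha\|)$. The block $K$ then contributes $O(\min(KH/m,1)^2)$. If $K>m$, its $j$-th term is also $O(\min(1/j,m/K)^2)$, so it contributes $O(m/K)$. The sum over all blocks is $O(\log L)$.

To prove \eqref{eq:firstorder}, keep only the frequencies $k$ such that $|k|\le NH^2$, $|k|\|k\alpha\|\le H^2$, and $k$ is unmatched or $|k|\le H^2$. By \eqref{eq:Rhat} and \eqref{eq:jth}, the discarded part of $R$ has squared $L^2$ norm $O(L/H^2)$. In the block $K$ we keep $O(H^2)$ frequencies, whose coefficients have total mass $O(\log L)$. They are $(s,11)$-localized with $s=\min(\log K,L)$. Apply Lemma \ref{lem:decouple} with $F_i=e^{itX_i}$, $U=[0,N]$ and $b=10$. We have $\iota=1$ only if $s\ll\log L$. By \eqref{eq:moments}, the total is $\tO(Lt^2+t)+O(L^{-4})$.
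\end{proof}

\subsection{Decay of the characteristic function}

The second order term in $R$ is trivially $O(t^2L)$. We need this bound with an additional factor $e^{-ctL}$. The argument which provides this factor also bounds $\chi(t)$ for larger $t$. Fix
$$C_0=1+2\V(f)+2\sup|G| .$$

\begin{prop}\label{prop:decay}
Let $\delta=1/(9C_0)$. For $0<t\le\delta$ we have $\chi(t)\ll e^{-ctL}+L^{-4}$. For $0<t\le t_1$ we have
\begin{equation}\label{eq:secondorder}
\E\big[\big(e^{itS_N}-(1+itR)e^{itY}\big)\one_\cG\big]=O(t^2Le^{-ctL})+\tO(L^{-3/2}).
\end{equation}
\end{prop}

\begin{proof}
Both statements are immediate for $t\le1/L$, so assume $t>1/L$. Let $D=\lceil100\log L\rceil$, and consider the blocks of levels $[2iD,(2i+1)D)$ with $i\ge1$ and $(2i+1)D\le L/4$. Call $v=p/q$ a \emph{candidate} if $q\in\cQ$ and $C_0t\le\beta_v\le2C_0t$. Candidates in these blocks are active. Select the first candidate of each block that has one, and stop after $\lceil\log^2L\rceil$ selections.

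Let $v_1,\dots,v_r$ be the selected fractions, with denominators $q_j$, and write $\beta_j=\beta_{v_j}$. Put $b_j=\lceil1/(4\beta_j)\rceil$ and $m_j=b_jq_j$. Then
$$\tfrac14\le b_j\beta_j\le\tfrac12,\qquad m_j\le Hq_j,\qquad\|m_j\alpha\|\le1/q_j,\qquad q_{j+1}\ge e^Dq_j .$$
By the Denjoy--Koksma inequality, $|tS_{m_j}|\le\frac12$. Define
$$\Gamma_j(x,x')=\Big|\cos\frac{t\,(S_{m_j}(x')-S_{m_j}(x))}2\Big|,\qquad\Gamma(x)=\prod_{j\le r}\Gamma_j(x,x+N\alpha).$$
We shall use the identity
\begin{equation}\label{eq:cocycle}
S_k(x+m\alpha)-S_k(x)=S_m(x+k\alpha)-S_m(x).
\end{equation}
Steps 1 to 3 prove that
\begin{equation}\label{eq:Gamma}
\E[\Gamma\one_\cG]\ll e^{-ctL}+L^{-4}.
\end{equation}

\textbf{Step 1: integration in $x$.} Fix a good $\alpha$ and a point $x'$. Since $q_j\in\cQ$,
$$|\hat S_{m_j}(q_j)|=\frac{|J(q_j\gamma)|}{2\pi q_j}\,\frac{|e(b_j\beta_j)-1|}{|e(\beta_j/q_j)-1|}\gg\frac1t .$$
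As $\cos(y/2)\le1-y^2/10$ for $|y|\le1$, Parseval's identity gives $\int\Gamma_j\,dx\le1-c_1$ for a constant $c_1\in(0,1)$.

Let $P=\Gamma_1\cdots\Gamma_{j-1}$, so that $\V(P)\ll Hq_{j-1}$. By \eqref{eq:cocycle}, $\|\Gamma_j(\cdot+k\alpha,x')-\Gamma_j(\cdot,x')\|_1\ll k/q_j$. Let $K$ be the denominator given by \eqref{eq:dirichlet} for $y=\sqrt{q_{j-1}q_j}$. Averaging over the translations by $k\alpha$, $0\le k<K$, and applying the Denjoy--Koksma inequality to $P$, we get
$$\int P\,\Gamma_j\,dx-\int P\,dx\int\Gamma_j\,dx\ll\frac{Hq_{j-1}}K+\frac K{q_j}\ll L^{-40}.$$
Hence $\int\prod_j\Gamma_j(x,x')\,dx\le(1-c_1)^r+O(L^{-39})$.

\smallskip
\textbf{Step 2: the point $x'=x+N\alpha$.} Cut the circle of angles into $N$ equal arcs. As a function of $\alpha$, the list $(m_j)$ has $O(H\sqrt N)$ discontinuities, and we discard the arcs containing one. On any other arc which contains a good point $\alpha_0$, replace $\alpha$ by $\alpha_0$ in the sums $S_{m_j}$, leaving $x'=x+N\alpha$ unchanged. The error in $L^1$ is $O(\sum_jm_j^2/N)=O(H^2N^{-1/2})$. When $\alpha$ runs over the arc, $(x,x')$ is uniform on $\T^2$. Step 1 thus gives
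$$\E[\Gamma\one_\cG]\le\E(1-c_1)^r+O(L^{-4}).$$

\textbf{Step 3: the number of selected fractions.} Let $N_i$ be the number of candidates in the $i$-th block, and let $P_i=\prod_{l<i}(1-c_1\one_{N_l\ge1})$. As a function of $\alpha$, $P_i$ has variation $O(e^{(4i-2)D})$. By \eqref{eq:mix} and Lemma \ref{lem:scale},
$$\E[P_iN_i]\ge c\,tD\,\E P_i-O(L^{-9}).$$
By \eqref{eq:quasi}, applied on arcs of length comparable to $e^{-4iD}$,
$$\E[P_iN_i^2]\ll tD(1+tD)\,\E P_i+L^{-9}.$$
We have $\one_{N_i\ge1}\ge2\lambda N_i-\lambda^2N_i^2$ for every $\lambda$. Taking for $\lambda$ a small multiple of $1/(1+tD)$, we obtain
$$\E P_{i+1}\le(1-c\min(1,tD))\,\E P_i+O(L^{-9}).$$
There are $\asymp L/D$ blocks. Both $e^{-cL/D}$ and $(1-c_1)^{\log^2L}$ are $O(L^{-4})$, so \eqref{eq:Gamma} follows.

\smallskip
\textbf{Step 4: averaging over translations.} Let $\alpha$ be good. For $\eta\in\{0,1\}^r$ put $y_\eta=\sum_j\eta_jm_j\alpha$. Let $D_j(x)=S_N(x+m_j\alpha)-S_N(x)$. By \eqref{eq:cocycle}, $D_j(x)=S_{m_j}(x+N\alpha)-S_{m_j}(x)$, so $\V(D_j)\ll m_j$. We have
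$$S_N(x+y_\eta)-S_N(x)=\sum_j\eta_jD_j\Big(x+\sum_{i>j}\eta_im_i\alpha\Big).$$
This differs from $\sum_j\eta_jD_j(x)$ by $O(\sum_{j<r}m_j/q_{j+1})=O(L^{-90})$ in $L^1$. The average over $\eta$ of $\exp(it\sum_j\eta_jD_j)$ has modulus $\Gamma$. By translation invariance, for every $\Theta\in L^2(\T)$,
$$\Big|\int\Theta e^{itS_N}dx\Big|\le\int|\Theta|\,\Gamma\,dx+\max_\eta\|\Theta(\cdot+y_\eta)-\Theta\|_1+O(L^{-45}\|\Theta\|_2).$$
The choice $\Theta=1$ and \eqref{eq:Gamma} give the bound on $\chi$.

For \eqref{eq:secondorder}, take $\Theta=1-(1+itR)e^{-itR}$. Then $|\Theta|\le t^2R^2$, so $\|\Theta\|_2\ll t^2L$ by Lemma \ref{lem:R}. The derivative of $\Theta$ with respect to $R$ has modulus $t^2|R|$, so the same lemma gives
$$\|\Theta(\cdot+y_\eta)-\Theta\|_1\ll t^2\|R\|_2\sum_{j\le r}\|R(\cdot+m_j\alpha)-R\|_2=\tO(L^{-3/2}).$$
We conclude by the Cauchy--Schwarz inequality and \eqref{eq:Gamma}.
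\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
By \eqref{eq:firstorder} and \eqref{eq:secondorder}, we may replace $\chi(t)$ by $\E[e^{itY}\one_\cG]$. Now apply Corollary \ref{cor:factor} with $F_i=e^{itX_i}$ and $U=[0,N]$, and use \eqref{eq:E}.
\end{proof}

\section{The expectation of the product}\label{sec:product}

Until the proof of Theorem \ref{thm:general}, we assume that $L^{-3}\le t\le t_1$, and we put $h=\log(1/t)$. All expectations, norms and variations refer to $\alpha$.

\subsection{A general bound}

A \emph{system} is a family of complex functions $W_s(g,\beta,z)$ on $\T^\nu\times\cB\times\T$, indexed by the levels, such that
$$|1-W_s|\le1,\qquad W_s\ll\min(1,t^2/\beta^2),\qquad\partial_\beta W_s\ll t/\beta^2,$$
and such that $W_s$ is Lipschitz in $(g,z)$ with constant $O(t/|\beta|)$. We set
$$w_s(\alpha)=W_s(q\gamma,\beta_v,Nq\alpha)$$
if level $s$ has an active fraction $v=p/q$, and $w_s(\alpha)=0$ otherwise. We define $\bar w_s$ in the same way from $\bar W_s=\int_\T W_s\,dz$. (In this section a bar never denotes conjugation.) To \emph{average} a level means to replace $w_s$ by $\bar w_s$. We also write
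$$\Phi_I=\prod_{i\in I}(1-w_i),\qquad\bar\Phi_I=\prod_{i\in I}(1-\bar w_i),\qquad Z_s=\E\Phi_{[0,s)},\qquad\omega_s=\E w_s .$$
Empty products equal $1$. The \emph{basic system} is given, for all $s$, by
\begin{equation}\label{eq:basic}
W(g,\beta,z)=1-\int_\T\exp\Big(it\,\frac{G(g,y+z)-G(g,y)}\beta\Big)dy .
\end{equation}
It satisfies the conditions because $G$ is Lipschitz and the exponent has mean zero. For this system $1-w_s=\psi_s$, so that $Z_n$ is the quantity we have to compute.

For every system, $|w_s|+|\bar w_s|\ll\min(1,\eps_s^2)\le\eps_s$, so \eqref{eq:moments} and \eqref{eq:E} apply. Since $Nq\alpha\equiv N\beta_v/q$ modulo $1$, Lemma \ref{lem:cov} applies to $w_s/t$ as well as to $\bar w_s/t$. Summing over the $O(e^{2s})$ fractions of level $s$, we find
\begin{equation}\label{eq:var}
\V(\bar w_s)\ll He^{2s},\qquad\V(w_s)\ll HNe^s .
\end{equation}

The phase of level $i$ oscillates with frequency about $Ne^i$. It can be averaged when it is much faster than everything else.

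\begin{lma}\label{lem:phase}
Let $C_2=C_1+10$. Suppose that $I\subset[i_0,s]$, that $|\Psi|\ll1$, and that $\V(\Psi)+e^{2s}\ll Ne^{i_0}L^{-C_2}$. Then
$$\E[\Psi(\Phi_I-\bar\Phi_I)]\ll\E[|\Psi|\,\cE_I]+L^{-4}.$$
\end{lma}

\begin{proof}
Write $\Phi_I(\alpha)=\Phi_I(\alpha,N\alpha)$, where $\Phi_I(\alpha,z)$ is the product of the factors $1-W_i(q\gamma,\beta_v,qz)$. Cut $\T$ into equal arcs of length $\Delta$, with $L^{C_1}e^{-i_0}\le N\Delta\le2L^{C_1}e^{-i_0}$. Given $\alpha$, let $\alpha_0$ be uniform in the arc containing $\alpha$. Replacing $\Psi(\alpha)\Phi_I(\alpha,N\alpha)$ by $\Psi(\alpha_0)\Phi_I(\alpha_0,N\alpha)$ costs $O(\Delta(\V(\Psi)+He^{2s}))=O(L^{-4})$ in expectation. Given $\alpha_0$, the variable $z=N\alpha$ is uniform on an interval of length $N\Delta$. For good $\alpha_0$, Corollary \ref{cor:factor} shows that the average of $\Phi_I(\alpha_0,z)$ over this interval is $\bar\Phi_I(\alpha_0)+O(L^{-4}+\cE_I(\alpha_0))$.
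\end{proof}

This lemma does not cover the resonant case, in which $Ne^i$ is close to $e^{2s}$ for a later level $s$. There we use the following estimate.

\begin{lma}\label{lem:twist}
For every $A\ge1$ there is $A'\ge A$ with the following property. Let $L/3\le s<n$, let $K$ be an integer with $L^{-A}\le|K|e^{-2s}\le L^A$, and let $U$ be an arc of length at most $\Delta=L^{A'}e^{-2s}$ which contains a good point. Then
$$\int_U\bar w_s(\alpha)e(K\alpha)\,d\alpha\ll_A\Delta L^{-A}.$$
\end{lma}

\begin{proof}
Put $Q=e^s$ and $M_0=2(HL^{A'})^{1/2}$. In this proof, $L^*$ denotes a power of $L$ whose exponent depends on $A$ and $\nu$ but not on $A'$. Up to $O(Q^{-2})$, the integral equals
$$\int_\cB\ \sum_{p/q\in U,\ Q\le q<eQ}\bar W_s(q\gamma,\beta)\,\frac{e(K\beta/q^2)}{q^2}\,e(Kp/q)\,d\beta .$$
The sum has $O(\Delta Q^2)$ terms. Approximate $\bar W_s(\cdot,\beta)$ within $L^{-A}$ by a Fej\'er mean, whose coefficients have total mass $O(L^*)$. Then remove the factor $q^{-2}e(K\beta/q^2)$ by partial summation. It now suffices to prove that, uniformly in $\lambda\in\R$ and $Q'\le eQ$,
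\begin{equation}\label{eq:expsum}
\sum_{p/q\in U,\ Q\le q<Q'}e(\lambda q+Kp/q)\ll M_0^{11/6}L^*.
\end{equation}
Indeed, this leads to the bound $Q^{-2}M_0^{11/6}L^*\ll\Delta M_0^{-1/6}L^*$, which is enough when $A'$ is large.

Lift $U$ to $\R$ and let $\alpha_0\in U$ be good. Take $p_0/q_0$ from \eqref{eq:dirichlet} with $y=Q/M_0$, and put $M=Q/q_0\in[M_0,HM_0]$. Since $\Delta\le1/(4Hq_0^2)$, each point of $U$ is at a distance between $1/(2Hq_0^2)$ and $2/q_0^2$ from $p_0/q_0$. Choose $(q_1,p_1)$ with $p_1q_0-p_0q_1=1$ and write $(q,p)=a(q_0,p_0)+b(q_1,p_1)$. Then
$$\gcd(a,b)=1,\qquad\frac pq=\frac{p_0}{q_0}+\frac b{q_0q},\qquad\frac M{2H}\le|b|\le2eM .$$
For fixed $b$, the variable $a$ is restricted to an interval of length $O(M)$. The third derivative of the phase with respect to $a$ is $-6Kbq_0^2/q^4$. Its modulus is comparable to $\lambda_3=|Kb|/(QM)^2$, and $1/(ML^*)\ll\lambda_3\ll L^*/M$.

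Remove the coprimality condition by M\"obius inversion, writing $a=da'$ with $d\mid b$. By fact (c), each sum over $a'$ is
$$\ll\frac Md(d^3\lambda_3)^{1/6}+\Big(\frac Md\Big)^{1/2}(d^3\lambda_3)^{-1/6}\ll M^{5/6}L^*.$$
There are $O(M\log M)$ pairs $(b,d)$, and \eqref{eq:expsum} follows.
\end{proof}

We now fix the remaining constants. Let $A_1=C_2+60$, let $A'$ be given by Lemma \ref{lem:twist} for $A=A_1+21$, and put
$$A_2=A_1+A'+C_2+60,\qquad B=\lceil2A_2\log L\rceil .$$
Lemma \ref{lem:phase} with $\Psi=1$ and $I=\{s\}$ gives
\begin{equation}\label{eq:meanbar}
\omega_s=\E\bar w_s+O(L^{-4})\qquad(s\le L-B/2).
\end{equation}

\begin{prop}\label{prop:one}
For every system and every $s<n$,
$$\E[\Phi_{[0,s-B)}\,w_s]=Z_{s-B}\,\omega_s+\tO(L^{-3}).$$
\end{prop}

\begin{proof}
Write $\Phi=\Phi_{[0,s-B)}$. By \eqref{eq:var}, $\V(\Phi)\ll HNe^{s-B}$.

\smallskip
\textbf{Case 1: $s\ge L-B/2$.} Then $\V(\Phi)\ll He^{2s-B/2}$, and \eqref{eq:mix} gives the result.

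\smallskip
\textbf{Case 2: $s<L-B/2$.} By Lemma \ref{lem:phase} with $I=\{s\}$, and by \eqref{eq:meanbar}, we may average level $s$. Putting $\xi=\bar w_s-\E\bar w_s$, we have to show that $\E[\Phi\xi]=\tO(L^{-3})$.

Let $s^*=2s-L$, so that $Ne^{s^*}=e^{2s}$. For $j=1,2$, let $I_j$ be the set of levels $i<s-B$ with $|i-s^*|\le A_j\log L$. Let $\Phi_j$ be $\Phi$ with the factors in $I_j$ removed. Let $\tPhi_j$ be $\Phi_j$ with all levels above $s^*+A_j\log L$ averaged. By \eqref{eq:expand} and \eqref{eq:moments},
$$\E[\Phi\xi]=\E[\Phi_1\xi]-\sum_{i\in I_1}\E[\Phi_2w_i\xi]+\tO(L^{-3}).$$
We may replace $\Phi_j$ by $\tPhi_j$ on the right side. To see this, apply Lemma \ref{lem:phase} with $i_0=s^*+A_j\log L$. The product $\Psi$ of the remaining factors, including $\xi$, has variation $O(He^{2s})$ for $j=1$ and $O(HL^{A_1}e^{2s})$ for $j=2$. The error is $\tO(L^{-3})$ by \eqref{eq:E}, since $\xi\ll\eps_s+t$.

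By \eqref{eq:var}, $\V(\tPhi_j)\ll HL^{-A_j}e^{2s}$. Hence $\E[\tPhi_1\xi]$ and $\E[\tPhi_2\bar w_i\xi]$ are $O(L^{-10})$ by \eqref{eq:mix}. Also $\E[\tPhi_2(w_i-\bar w_i)]\ll L^{-4}$, by Lemma \ref{lem:phase} with $I=\{i\}\subset[i,i]$. It remains to prove that
\begin{equation}\label{eq:resonant}
\E[\tPhi_2(w_i-\bar w_i)\bar w_s]\ll L^{-4}\qquad(i\in I_1).
\end{equation}

If $I_1$ is not empty, then $s\ge L/3$. Cut $\T$ into equal arcs of length between $\Delta/2$ and $\Delta=L^{A'}e^{-2s}$. On each arc, freeze $\tPhi_2$, the active fraction $v=p/q$ of level $i$ (if there is one) and the argument $\beta_v$, but not the phase $Nq\alpha$. This costs $O(\Delta(\V(\tPhi_2)+He^{2i}))=O(L^{-4})$. By \eqref{eq:wiener}, up to $O(1/H)$ the frozen function $w_i-\bar w_i$ is a combination of the $e(kNq\alpha)$ with $0<|k|\le H^4$, with coefficients of total mass $O(H)$. Each $K=kNq$ satisfies the hypothesis of Lemma \ref{lem:twist} with $A=A_1+21$. The arcs containing a good point therefore contribute $O(HL^{-A})$. The other arcs have total length $O(L^{-4})$. This proves \eqref{eq:resonant}.
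\end{proof}

\begin{cor}\label{cor:crude}
For every system, $Z_{s+1}=(1-\omega_s)Z_s+\tO(L^{-2})$ for $s<n$. Consequently $Z_s=\prod_{i<s}(1-\omega_i)+\tO(L^{-1})$ for $s\le n$.
\end{cor}

\begin{proof}
We have $Z_s-Z_{s+1}=\E[\Phi_{[0,s)}w_s]$. By \eqref{eq:moments}, removing the levels in $[s-B,s)$ costs $O(t^2B)$, and $Z_{s-B}=Z_s+O(tB)$. Apply Proposition \ref{prop:one}, and note that $\omega_s\ll t$ and $|1-\omega_s|\le1$.
\end{proof}

\subsection{The second term}

From now on we work with the basic system \eqref{eq:basic}. The next proposition says that two levels behave independently when they are more than $h$ apart, and exclude each other when they are closer.

\begin{prop}\label{prop:two}
Let $2B\le s\le L-2B$ and $s-B\le r<s$, and put $\tau=te^{s-r}$. Then
$$\E[\Phi_{[0,s-B)}w_rw_s]=\one_{\tau\ge1}Z_s\omega_r\omega_s+O\Big(t^2e^{-cts}\min\big(\tau,1,B^{3/2}\tau^{-1/2}\big)\Big)+\tO(L^{-5/2}).$$
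\end{prop}

\begin{proof}
\textbf{Step 1: removal of the fast phases.} Let $s^*=2s-L$. Keep only the factors of level $i<s-2B$ with $|i-s^*|>4B$, and call their product $\Phi'$. This costs $O(t^3B)$. Next, average the levels $r$ and $s$, by applying Lemma \ref{lem:phase} with $\Psi=\Phi'$, $i_0=s-B$ and $I=\{r\},\{s\},\{r,s\}$. For these sets $\cE_I=0$. Finally, average all levels of $\Phi'$ above $s^*+4B$, again by Lemma \ref{lem:phase}, and call the result $\tPhi$. The last operation can also be performed without the factor $\bar w_r\bar w_s$. Using \eqref{eq:E} and \eqref{eq:var}, we obtain
\begin{gather*}
\E[\Phi_{[0,s-B)}w_rw_s]=\E[\tPhi\bar w_r\bar w_s]+\tO(L^{-3}),\\
\E\tPhi=Z_s+\tO(L^{-1}),\qquad\V(\tPhi)\ll He^{2s-4B}\le He^{2r-2B}.
\end{gather*}

\textbf{Step 2: the size of $\tPhi$.} We claim that
$$\Lambda:=\|\tPhi\|_2+L^{-1}\ll e^{-cts}+\tO(L^{-1/2}).$$
We may assume that $t\ge1/L$. We have $|\tPhi|^2=\prod_{i<s}(1-w_i')$ for the system whose members $W_i'$ are $1-|1-W|^2$, $1-|1-\bar W|^2$ or $0$, according to the treatment of level $i$. All $W_i'$ are non-negative, and only $O(B)$ levels below $s$ were removed.

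Let $q\in\cQ$ and $C_0t\le\beta\le2C_0t$. Write $i\zeta(y)$ for the exponent in \eqref{eq:basic} at $g=q\gamma$. Then $|\zeta|\le1$, so
$$1-|1-W|^2=\iint\big(1-\cos(\zeta(y)-\zeta(y'))\big)dy\,dy'\gg|\hat\zeta(1)|^2\gg|e(z)-1|^2 .$$
Since $|1-\bar W|^2\le\int|1-W|^2dz$, it follows that $\int W_i'\,dz\gg1$ at every level that was kept. By \eqref{eq:meanbar} and Lemma \ref{lem:scale}, $\E w_i'\gg t$ for all but $O(B)$ levels $i<s$. As $tB\ll1$, Corollary \ref{cor:crude} gives the claim.

For a fraction $v$ of level $r$, let $\Lambda_v$ be the supremum of $|\tPhi|$ within distance $3e^{-2r}$ of $v$. These neighbourhoods have bounded overlap, so
\begin{equation}\label{eq:Lambda}
\sum_v\frac{\Lambda_v^2}{q^2}\ll\|\tPhi\|_2^2+e^{-2r}\V(\tPhi)\ll\Lambda^2,\qquad\text{and hence}\qquad\sum_v\frac{\Lambda_v}{q^2}\ll\Lambda .
\end{equation}

\textbf{Step 3: the correlation of the two levels.} Apply \eqref{eq:hardcore} to the function $\min(1,t^2/\beta^2)$ and sum over $v$ using \eqref{eq:Lambda}. This gives
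$$\E|\tPhi\bar w_r\bar w_s|\ll\Lambda t^2\min(1,\tau).$$
Since also $\E\tPhi\cdot\omega_r\omega_s\ll\Lambda t^2$, the proposition follows when $\tau\le B^3$.

For $\tau>B^3$, apply \eqref{eq:cov} to $\bar w_s/t$, with $\Psi=\tPhi\bar w_r$, $\Delta=e^{-r-s}$ and $M=\tau/t\le e^B$. By \eqref{eq:Lambda}, $\|\Psi\|_2\ll\Lambda\sqrt t$. A displacement $O(\Delta)$ of $\alpha$ moves $\beta_v$ by $O(t/\tau)$. The corresponding oscillation of $\bar W\one_\cB$ is $O(\min(1,t^2/(\tau\beta^2)))$, except within $O(t/\tau)$ of the four endpoints of $\cB$. Its integral in $\beta$ is thus $O(t\tau^{-1/2})$, and
$$\E\osc_\Delta\Psi\ll\Lambda t\tau^{-1/2}+\Delta\V(\tPhi).$$
Therefore
$$\E[\tPhi\bar w_r\bar w_s]=\E[\tPhi\bar w_r]\,\E\bar w_s+O\big(\Lambda t^2B^{3/2}\tau^{-1/2}+L^{-4}\big).$$
By \eqref{eq:mix} and \eqref{eq:meanbar}, the main term is $\E\tPhi\cdot\omega_r\omega_s+O(L^{-4})$.
\end{proof}

The means $\omega_s$ are computed next. This is where the cutoff at $q=Nt$ appears.

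\begin{lma}\label{lem:mean}
We have $\sum_{s<n}\omega_s=t\sigma(Nt)+O(t+t^2L+L^{-4})$. For $s\le L-B$ we have $\omega_s=ta_s+\tO(L^{-2})$.
\end{lma}

\begin{proof}
Formula \eqref{eq:basic} defines $W$ for all $\beta\neq0$, with the same bounds. Thus
$$\omega_s=\sum_{e^s\le q<e^{s+1}}\frac{\varphi(q)}{q^2}\int_\R W(q\gamma,\beta,N\beta/q)\,d\beta+O(t^2+1/H).$$
We have $W\ll t^2\|z\|^2/\beta^2$. If $q>Nt$, the integrand is therefore $O(t^2\min(\beta^{-2},N^2q^{-2}))$, and the integral is $O(t\cdot Nt/q)$.

If $q\le Nt$, cut $\R$ into periods of length $q/N$ and freeze the second argument of $W$ on each period. This replaces $W$ by $\bar W$ at a cost
$$\ll\int_\R\min\Big(1,\frac{qt}{N\beta^2}\Big)d\beta\ll t\Big(\frac q{Nt}\Big)^{1/2}.$$
Moreover $\bar W(g,\beta)=\iint\big(1-\cos(t(G(g,y)-G(g,y'))/\beta)\big)dy\,dy'$, and $\int_\R(1-\cos(a/\beta))\,d\beta=\pi|a|$. Hence $\int_\R\bar W\,d\beta=t\kappa(g)$. Altogether,
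$$\omega_s=t\sum_{e^s\le q<e^{s+1},\ q\le Nt}\frac{\varphi(q)}{q^2}\kappa(q\gamma)+O\big(te^{-|s-L+h|/2}+t^2+1/H\big).$$
Both claims follow, since $1<h\le3\log L$.
\end{proof}

\begin{prop}\label{prop:product}
Let $\Sigma(h)$ be the sum of $a_ra_s$ over $0\le r<s<n$ with $s-r<h$. Then
$$Z_n=\exp\big(-t\sigma(Nt)-t^2\Sigma(h)\big)+O\big((t+t^2L\log\log L)e^{-ctL}\big)+\tO(L^{-3/2}).$$
\end{prop}

\begin{proof}
Put $\omega_s^*=\omega_s(1+\sum_{0<s-r<h}\omega_r)$, and let $2B\le s\le L-2B$. By \eqref{eq:expand} and \eqref{eq:moments},
$$Z_s-Z_{s+1}=\E[\Phi_{[0,s-B)}w_s]-\sum_{s-B\le r<s}\E[\Phi_{[0,s-B)}w_rw_s]+\tO(L^{-3}).$$
Corollary \ref{cor:crude} gives $Z_{s-B}=Z_s(1+\sum_{s-B\le r<s}\omega_r)+\tO(L^{-2})$. Insert Propositions \ref{prop:one} and \ref{prop:two}. The terms with $s-r\ge h$ cancel. Since $\tau$ runs through a geometric progression, the sum over $r$ of $\min(\tau,1,B^{3/2}\tau^{-1/2})$ is $O(\log B)$. We obtain
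\begin{equation}\label{eq:recursion}
Z_{s+1}=(1-\omega_s^*)Z_s+O(t^2e^{-cts}\log\log L)+\tO(L^{-5/2}).
\end{equation}
For the other $O(B)$ values of $s$, Corollary \ref{cor:crude} gives the same relation with error $\tO(L^{-2})$.

By Lemmas \ref{lem:scale} and \ref{lem:mean}, $\omega_s^*\ll t$ for all $s$, and $\operatorname{Re}\omega_s^*\ge ct-\tO(L^{-2})$ for all but $O(B)$ values of $s$. Hence $\prod_{s<j<n}|1-\omega_j^*|\ll e^{-ct(n-s)}$. Iterating \eqref{eq:recursion}, we find
$$Z_n=\prod_{s<n}(1-\omega_s^*)+O(t^2Le^{-ctL}\log\log L)+\tO(L^{-3/2}).$$
Finally, by Lemma \ref{lem:mean},
$$\sum_{s<n}\log(1-\omega_s^*)=-t\sigma(Nt)-t^2\Sigma(h)+O(t+t^2L)+\tO(L^{-2}),$$
and the result follows on exponentiating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The first assertion is part of Lemma \ref{lem:scale}. Since $a_s\to\rho$, there is $\vartheta=\vartheta_N\ge1$ with $\vartheta=o(\log L)$ such that, uniformly for $1\le h\le3\log L$,
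\begin{gather*}
\sigma(Ne^{-h})=\sigma(N)-\rho h+O(\vartheta),\qquad\Sigma(h)=\rho^2Lh+O(L\vartheta),\\
\sigma(N)=\rho L\,\big(1+O(\vartheta/\log L)\big).
\end{gather*}
If $\sigma(y)=\rho\log y+O(1)$, then any $k$ consecutive terms $a_s$ add up to $\rho k+O(1)$, and we can take $\vartheta=1$.

Put $u=t\sigma(N)$, so that $u\asymp tL$ and $h=\log L-\log u+O(1)$. For $L^{-3}\le t\le t_1$ we get
$$t\sigma(Nt)+t^2\Sigma(h)=u-(u-u^2)\frac{\log L}L+O\Big(\frac{(u+u^2)(\vartheta+|\log u|)}L\Big).$$
All terms on the right except the first are $\tO(1/L)$. Define
$$\chi^*(u)=e^{-|u|}\Big(1+(|u|-u^2)\frac{\log L}L\Big).$$
In this range of $t$, Propositions \ref{prop:reduction} and \ref{prop:product} give
$$\chi(t)-\chi^*(u)\ll e^{-cu}(u+u^2)\,\frac{\vartheta+\log\log L+|\log u|}L+\tO(L^{-3/2}).$$
For $t_1\le t\le\delta$, both $\chi(t)$ and $\chi^*(u)$ are $O(L^{-4})$, by Proposition \ref{prop:decay}.

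For $t\le L^{-3}$, we use $|S_N|\ll N$ and the bound $\E[|S_N|\one_\cG]\ll L\log L$, which follows from \eqref{eq:moments} and Lemma \ref{lem:R}. They give
$$|\chi(t)-1|+|\chi^*(u)-1|\ll tL\log L+L^{-4}\min(1,tN).$$
Combining the three ranges, we obtain
$$\int_0^{\delta\sigma(N)}\Big|\chi\Big(\frac u{\sigma(N)}\Big)-\chi^*(u)\Big|\frac{du}u\ll\frac{\vartheta+\log\log L}L .$$
Now
$$\frac1\pi\int_0^\infty\sin(uz)(1-u)e^{-u}du=\frac{z(z^2-1)}{\pi(1+z^2)^2}=-\frac{\sin(4\arctan z)}{4\pi}.$$
Thus $\chi^*$ is the Fourier--Stieltjes transform of $\cC(z)-\frac{\log L}{4\pi L}\sin(4\arctan z)$, whose derivative is bounded uniformly in $N$. Esseen's inequality with $T=\delta\sigma(N)$ completes the proof.
\end{proof}

\subsection{Application to intervals and to the sawtooth function}

To deduce Theorem \ref{thm:main}, we compute $\sigma$ up to a bounded error. The integrals giving $\kappa$ in these two cases were evaluated in \cite{B}; we include the short calculation.

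\begin{lma}\label{lem:sigma}
If $f$ and $\rho$ are as in Theorem \ref{thm:kesten}, then $\sigma(y)=\rho\log y+O(1)$.
\end{lma}

\begin{proof}
For the sawtooth function, $\kappa=\frac\pi8\int_0^1\!\int_0^1|a^2-b^2|\,da\,db=\pi/24$. The claim follows from $\sum_{q\le y}\varphi(q)q^{-2}=6\pi^{-2}\log y+O(1)$.

For the interval, $f(x)=\{x-\ell\}-\{x\}$. With $\theta=\{q\ell\}$, the function $G(q\gamma,\cdot)$ is a primitive of $\one_{[0,\theta)}-\theta$. Its values are uniformly distributed on an interval of length $\theta(1-\theta)$, so
$$\kappa(q\gamma)=\frac\pi3\theta(1-\theta)=\frac1{3\pi}\sum_{k\ge1}\frac{1-\cos2\pi kq\ell}{k^2}.$$
Using $\varphi(q)/q=\sum_{dm=q}\mu(d)/d$, we get
$$\sigma(y)=\frac1{3\pi}\sum_{m\le y}\frac1m\sum_{d\le y/m}\ \sum_{k\ge1}\mu(d)\,\frac{1-\cos2\pi kdm\ell}{(kd)^2}.$$
Extending the sum over $d$ to infinity costs $O(\sum_{m\le y}1/y)=O(1)$. In the completed sum, group the terms according to the value of $kd$. Only $kd=1$ survives. Hence
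$$\sigma(y)=\frac1{3\pi}\sum_{m\le y}\frac{1-\cos2\pi m\ell}m+O(1)=\frac{\log y}{3\pi}+O(1),$$
because $\ell\notin\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} and Lemma \ref{lem:sigma}. Replacing $\sigma(N)$ by $\rho\log N$ multiplies $z$ by $1+O(1/L)$, which changes $\arctan z$ by $O(1/L)$ uniformly in $z$.
\end{proof}

\section{No other Cauchy law gives a better rate}\label{sec:optimal}

A term of order $\log\log N/\log N$ might suggest that $\log N$ should be replaced by $\log N+c\log\log N$ in Kesten's theorem. The shape of the second term rules this out.

\begin{prop}\label{prop:optimal}
For every $f$ of the form \eqref{eq:f},
$$\inf_{a\in\R,\ b>0}\ \sup_{z\in\R}\big|\P[S_N\le a+bz]-\cC(z)\big|\sim\frac1{4\pi}\,\frac{\log\log N}{\log N}.$$
\end{prop}

\begin{proof}
The upper bound follows from Theorem \ref{thm:general}. Suppose that, for some $\eta>0$ and arbitrarily large $N$, there are $a$ and $b$ for which the supremum is at most $(1-\eta)\log L/(4\pi L)$. Let $\lambda(z)=(z\sigma(N)-a)/b$. By Theorem \ref{thm:general}, for such $N$ large enough and for all $z$,
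$$\Big|\cC(\lambda(z))-\cC(z)+\frac{\log L}{4\pi L}\sin(4\arctan z)\Big|<\frac{\log L}{4\pi L}.$$
At the four points $z=\tan(k\pi/8)$, $k=-3,-1,1,3$, the sine takes the values $1,-1,1,-1$. So $\cC(\lambda(z))-\cC(z)$ changes sign at least three times. But it has the sign of the affine function $\lambda(z)-z$, which is a contradiction.
\end{proof}

\end{document}
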